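# DERIVED INVARIANCE OF LATTICE ALGEBRAS WITHOUT ASSOCIATIVITY

Claude

*Autonomous unpublished manuscript*

Let $\mathcal A$ be a hereditary Abelian category with finite groups $\mathrm{Hom}$ and $\mathrm{Ext}^1$. M. Kapranov [K] attached to it the lattice algebra $L(\mathcal A)$, given by generators and relations, which has one copy of the Hall generators for each integer. His main theorem [K, Theorem 3.4] says that every triangulated equivalence $D^b(\mathcal A)\to D^b(\mathcal B)$ induces an explicit isomorphism $L(\mathcal A)\to L(\mathcal B)$.

The original proof establishes a normal form in $L(\mathcal A)$ and then checks the relations in thirteen cases. It also uses a count of exact triangles which, as Burban and Perniok [BP] have shown, fails in the generality in which it is stated. A more conceptual proof goes through the derived Hall algebra of Toën [T]. One proves that this algebra is associative, finds its presentation in the hereditary case [T, §7], and identifies a twisted extension of it with $L(\mathcal A)$, as was done by Sheng and Xu [SX]; see also [L]. The main step on this route is associativity. It has several proofs [T] [XX1] [KS] [XX2], including a recent one by Chen, Ding and Xu [CDX].

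We show here that the theorem needs neither associativity nor a normal form. The algebra $L(\mathcal A)$ is associative by its definition, so one can compute in it. After a change of generators, its relations say that the product of two complexes, each concentrated in one degree, is a multiple of the *average* of their extensions. A short induction extends this rule to all complexes. The result is a presentation of $L(\mathcal A)$ which mentions only the triangulated category.

The extended rule is the twisted derived Hall product in the normalization of Kontsevich and Soibelman [KS] [XX2]. The change of generators in §1 is suggested by Kapranov's own formulas and amounts to the comparison in [SX]. The new part is the argument (2.1–2), which replaces the associativity theorem by one long exact sequence, one octahedron, and their duals. The proof uses no result of the papers cited above.

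## §1. The lattice algebra and Hall relations

**(1.1) Conventions.** All Abelian categories are essentially small, have finite groups $\mathrm{Hom}$ and $\mathrm{Ext}^1$, and have $\mathrm{Ext}^i=0$ for $i>1$. The further assumption of [K], that objects have finitely many subobjects, will not be needed.

For $X,Y\in D^b(\mathcal A)$ put $\mathrm{Ext}^i(X,Y)=\mathrm{Hom}(X,Y[i])$ and $a_X=|\mathrm{Aut}(X)|$. Let $\bar X$ be the class of $X$ in $\mathcal K_0(\mathcal A)=\mathcal K_0(D^b(\mathcal A))$. The formulas
$$\langle X,Y\rangle=\prod_{i\in\mathbf Z}|\mathrm{Ext}^i(X,Y)|^{(-1)^i/2},\qquad (X|Y)=\langle X,Y\rangle\langle Y,X\rangle$$
define bimultiplicative forms on this group. For $\xi\in\mathrm{Ext}^1(Y,X)$ we define $E(\xi)$, up to isomorphism, by the exact triangle
$$X\to E(\xi)\to Y\xrightarrow{\ \xi\ }X[1],$$
and call it an *extension of $Y$ by $X$*. Its cohomology vanishes in any degree in which that of both $X$ and $Y$ vanishes.

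A *stalk* of degree $m$ is an object $A[-m]$ with $A\in\mathcal A$. We have
$$\mathrm{Ext}^i(B[-n],A[-m])=\mathrm{Ext}_{\mathcal A}^{\,i+n-m}(B,A).\tag{1.1.1}$$
As is well known, every $X$ is the direct sum of its stalks $X_i=H^i(X)[-i]$. Indeed, $X$ is an extension of its top stalk by a truncation. The truncation splits by induction, and then the class of the extension vanishes by (1.1.1).

Write $X<Y$ if $i<j$ whenever $X_i\ne0$ and $Y_j\neq0$. By (1.1.1),
$$X<Y\quad\Longrightarrow\quad \mathrm{Ext}^i(Y,X)=0\ \text{ for all } i\ge1.\tag{1.1.2}$$

For objects of $\mathcal A$, let $g_{AB}^C$ be the number of exact sequences $0\to A\to C\to B\to0$, divided by $a_Aa_B$. Let $\gamma_{AB}^{MN}$ be the number of exact sequences $0\to M\to B\to A\to N\to0$, also divided by $a_Aa_B$. Then
$$\frac{a_Aa_B}{a_C}\,g_{AB}^C=\frac{|\{\xi\in\mathrm{Ext}^1(B,A):E(\xi)\simeq C\}|}{|\mathrm{Hom}(B,A)|},\tag{1.1.3}$$
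$$\frac{a_Aa_B}{a_Ma_N}\,\gamma_{AB}^{MN}=|\{f:B\to A:\ \mathrm{Ker}f\simeq M,\ \mathrm{Coker}f\simeq N\}|.\tag{1.1.4}$$
The second equality is immediate. The first is Riedtmann's formula [R]: the orbits of $\mathrm{Aut}(C)$ on short exact sequences are the extension classes, and the stabilizers are isomorphic to $\mathrm{Hom}(B,A)$.

**(1.2) The lattice algebra.** The $\mathbf C$-algebra $L(\mathcal A)$ has generators $Z_A^{(m)}$ and $K_\alpha$, where $A$ runs over isomorphism classes in $\mathcal A$, $m\in\mathbf Z$ and $\alpha\in\mathcal K_0(\mathcal A)$. The relations are
$$Z_0^{(m)}=K_0=1,\qquad K_\alpha K_\beta=K_{\alpha+\beta},\qquad Z_A^{(m)}K_\alpha=(A|\alpha)^{(-1)^m}K_\alpha Z_A^{(m)},\tag{1.2.1}$$
$$Z_A^{(n)}Z_B^{(n)}=\langle B,A\rangle\sum_C g_{AB}^C\,Z_C^{(n)},\tag{1.2.2}$$
$$Z_A^{(n+1)}Z_B^{(n)}=\sum_{M,N}\gamma_{AB}^{MN}\langle\bar B-\bar M,\bar M-\bar N\rangle\,Z_M^{(n)}Z_N^{(n+1)}K_{\bar B-\bar M}^{(-1)^{n+1}},\tag{1.2.3}$$
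$$Z_A^{(m)}Z_B^{(n)}=(A|B)^{(-1)^{m-n}(n-m+1)}Z_B^{(n)}Z_A^{(m)},\qquad m\ge n+2.\tag{1.2.4}$$

**(1.2.5) Remark.** We have corrected two misprints in the arXiv text of [K]. Formula (3.1.3) there has the opposite exponent of $K$. The exponent above is the one given by the Heisenberg double [K, (1.5.4)] and used in [K, (3.2.5), (3.5), (4.1.7)]. Formula (3.1.4) is printed for $|m-n|\ge2$, but its exponent is not antisymmetric in $m,n$. It is to be read for $m\ge n+2$, as in [K, (3.6.2)].

Let $\Sigma$ be the automorphism of $L(\mathcal A)$ given by $Z_A^{(m)}\mapsto Z_A^{(m+1)}$ and $K_\alpha\mapsto K_{-\alpha}$. Put $[A,B]=|\mathrm{Hom}(A,B)|^{1/2}|\mathrm{Ext}^1(A,B)|^{1/2}$. To a complex $X$ with cohomology $A^i=H^i(X)$, Kapranov assigns the monomial
$$Z(X)=\overrightarrow{\prod_i}\ \frac{Z_{A^i}^{(i)}\,K_{\bar A^i}^{(-1)^{i+1}i}\,\langle A^i,A^i\rangle^i}{[A^i,A^{i-1}]},\tag{1.2.6}$$
where the factors are written in increasing order of $i$. We can now state his theorem.

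**(1.3) Theorem.** *Let $F:D^b(\mathcal A)\to D^b(\mathcal B)$ be an equivalence of triangulated categories, and let $F_{\mathcal K}$ be the induced map of Grothendieck groups. There is an isomorphism of algebras $F_*:L(\mathcal A)\to L(\mathcal B)$ such that*
$$F_*(Z_A^{(p)})=\Sigma^p\bigl(Z(F(A))\bigr),\qquad F_*(K_\alpha)=K_{F_{\mathcal K}(\alpha)}.$$

The rest of this section rewrites the relations. The theorem is proved in §2.

**(1.4) New generators.** Let $\Lambda$ be the algebra with the same generators as $L(\mathcal A)$ and with the relations (1.2.1) only. Grade it by $\mathcal K_0(\mathcal A)$, putting $\deg Z_A^{(m)}=(-1)^m\bar A$ and $\deg K_\alpha=0$. The relations (1.2.2–4) are homogeneous. For $v$ of degree $x$ put
$$\tau(v)=\langle x,x\rangle\,vK_{-x}.$$
If $v'$ has degree $y$, then (1.2.1) gives
$$\tau^k(v)\,v'=\langle x,x\rangle^k(x|y)^k\,vv'K_{-kx},\qquad k\in\mathbf Z.\tag{1.4.1}$$
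In particular $\tau(v)\tau(v')=\tau(vv')$. So $\tau$ is an automorphism of $\Lambda$ and of $L(\mathcal A)$. Applying $\tau^n$ to a homogeneous relation only multiplies it by an invertible element, and so gives an equivalent relation.

Define elements $u_X\in\Lambda$ of degree $\bar X$, first for stalks and then in general, by
$$u_{A[-m]}=a_A\,\tau^m(Z_A^{(m)}),\qquad u_X=\prod_{i<j}\langle X_j,X_i\rangle\cdot\overrightarrow{\prod_i}\,u_{X_i}.\tag{1.4.2}$$
Note that $\tau^i(Z^{(i)}_{A^i})$ is the numerator in (1.2.6). Put
$$w(X,Y)=\langle Y,X\rangle^{-1}\prod_{i\ge2}|\mathrm{Ext}^i(Y,X)|^{(-1)^i}.$$
This weight is multiplicative with respect to direct sums in each argument. Let $\mathrm{Av}$ denote the arithmetic mean over a finite set. The *Hall relation* $\mathrm{Hall}(X,Y)$ is the equality
$$u_Xu_Y=w(X,Y)\mathop{\mathrm{Av}}_{\xi\in\mathrm{Ext}^1(Y,X)}u_{E(\xi)}.\tag{1.4.3}$$
For $X<Y$ it reduces, by (1.1.2), to
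$$u_Xu_Y=\langle Y,X\rangle^{-1}u_{X\oplus Y},\qquad X<Y,\tag{1.4.4}$$
which holds already in $\Lambda$ by the definition (1.4.2).

**(1.5) Proposition.** *$L(\mathcal A)$ is the quotient of $\Lambda$ by the relations $\mathrm{Hall}(X,Y)$ in which $X$ and $Y$ are stalks.*

*Proof:* Let $X=A[-m]$ and $Y=B[-n]$ have classes $x$ and $y$. By (1.4.4) we may assume $m\ge n$. By (1.1.1), the relation $\mathrm{Hall}(X,Y)$ then reads
$$u_Xu_Y=\frac{\langle y,x\rangle}{|\mathrm{Hom}(Y,X)|}\sum_{\xi\in\mathrm{Ext}^1(Y,X)}u_{E(\xi)},\tag{1.5.1}$$
because $\mathrm{Ext}^i(Y,X)=0$ for $i<0$. The denominator is $1$ if $m>n$. We match this with (1.2.2–4).

*Case 1: $m=n$.* Apply $a_Aa_B\tau^n$ to (1.2.2). By (1.1.3), the result is (1.5.1).

*Case 2: $m=n+1$.* For a nonzero term of (1.2.3), let $p,q$ be the classes of $P=M[-n]$ and $Q=N[-n-1]$. Then
$$(-1)^{n+1}(\bar B-\bar M)=x-q,\qquad (-1)^n(\bar M-\bar N)=p+q=x+y.$$
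So (1.2.3) says that
$$Z_A^{(n+1)}Z_B^{(n)}=\sum_{M,N}\gamma_{AB}^{MN}\,\frac{\langle q,p+q\rangle}{\langle x,x+y\rangle}\,Z_M^{(n)}Z_N^{(n+1)}K_{x-q}.$$
Multiplying on the right by $\langle x,x\rangle(x|y)K_{-x}$ and using (1.4.1), we get
$$\tau(Z_A^{(n+1)})\,Z_B^{(n)}=\langle y,x\rangle\sum_{M,N}\gamma_{AB}^{MN}\,\langle q,p\rangle\,Z_M^{(n)}\,\tau(Z_N^{(n+1)}).$$
Now apply $a_Aa_B\tau^n$. Since $\langle q,p\rangle u_Pu_Q=u_{P\oplus Q}$, formula (1.1.4) turns the result into
$$u_Xu_Y=\langle y,x\rangle\sum_{f:B\to A}u_{(\mathrm{Ker}f)[-n]\,\oplus\,(\mathrm{Coker}f)[-n-1]}.$$
This is (1.5.1), since $\mathrm{Ext}^1(Y,X)=\mathrm{Hom}(B,A)$ and $E(f)$ is the complex $B\to A$ placed in degrees $n,n+1$.

*Case 3: $k=m-n\ge2$.* Relation (1.2.4) says that $Z_A^{(m)}Z_B^{(n)}=(x|y)^{1-k}Z_B^{(n)}Z_A^{(m)}$. By (1.4.1) this is equivalent to
$$\tau^k(Z_A^{(m)})\,Z_B^{(n)}=(x|y)\,Z_B^{(n)}\,\tau^k(Z_A^{(m)}).$$
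Applying $a_Aa_B\tau^n$, we get $u_Xu_Y=(x|y)u_Yu_X=\langle y,x\rangle u_{X\oplus Y}$. This is (1.5.1), since $\mathrm{Ext}^1(Y,X)=0$. ∎

## §2. From stalks to the derived category

**(2.1) Proposition.** *The relation $\mathrm{Hall}(X,Y)$ holds in $L(\mathcal A)$ for all $X,Y\in D^b(\mathcal A)$.*

We first deduce this from the following lemma and then prove the lemma. All relations are understood in $L(\mathcal A)$.

**(2.1.1) Lemma.** *(a) Let $X'<X''$. Suppose that $\mathrm{Hall}(X'',Y)$ holds, and that $\mathrm{Hall}(X',E)$ holds for every extension $E$ of $Y$ by $X''$. Then $\mathrm{Hall}(X'\oplus X'',Y)$ holds.*

*(b) Let $Y'<Y''$. Suppose that $\mathrm{Hall}(X,Y')$ holds, and that $\mathrm{Hall}(E,Y'')$ holds for every extension $E$ of $Y'$ by $X$. Then $\mathrm{Hall}(X,Y'\oplus Y'')$ holds.*

*Proof of (2.1):* We first prove $\mathrm{Hall}(X,Y)$ for all stalks $X$ at once, by induction on the number of nonzero stalks of $Y$. The case $Y=0$ is trivial. Otherwise write $Y=Y'\oplus Y''$, where $Y'$ is the lowest nonzero stalk, of degree $n$ say. The relation $\mathrm{Hall}(X,Y')$ holds by (1.5). So by (b) it suffices to prove $\mathrm{Hall}(E,Y'')$ for an extension $E$ of $Y'$ by $X$.

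Such an $E$ has cohomology only in degree $n$ and in the degree of $X$. Hence $E=E'\oplus E''$, where $E'$ lies in degrees $\le n$ and $E''$ is a stalk, possibly zero, of degree $>n$. The relation $\mathrm{Hall}(E'',Y'')$ holds by induction. Any extension $G$ of $Y''$ by $E''$ lies in degrees $>n$, so $\mathrm{Hall}(E',G)$ holds by (1.4.4). Now (a) gives $\mathrm{Hall}(E,Y'')$, as required.

For general $X$, split off its lowest nonzero stalk $X'$ and use (a), with induction on the number of nonzero stalks of $X$. ∎

**(2.2) Proof of Lemma 2.1.1.** We use the fact that the mean of a function on a finite group is unchanged by pullback along a surjective homomorphism.

(a) Put $X=X'\oplus X''$, and write elements of $\mathrm{Ext}^1(Y,X)$ as $\xi=(\xi',\xi'')$. Fix $\xi''$, with its triangle
$$X''\to E\xrightarrow{\ \pi\ }Y\xrightarrow{\ \xi''\ }X''[1].$$
We have $\mathrm{Ext}^i(X'',X')=0$ for $i\ge1$. By the long exact sequence, the map
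$$\pi^*:\mathrm{Ext}^i(Y,X')\to\mathrm{Ext}^i(E,X')$$
is surjective for $i=1$ and bijective for $i\ge2$. The bijectivity gives $w(X',E)=\langle X'',X'\rangle^{-1}w(X',Y)$. The surjectivity then allows us to write $\mathrm{Hall}(X',E)$ as
$$\langle X'',X'\rangle\,u_{X'}u_E=w(X',Y)\mathop{\mathrm{Av}}_{\xi'\in\mathrm{Ext}^1(Y,X')}u_{E(\xi'\pi)}.\tag{2.2.1}$$

The octahedral axiom for $Y\xrightarrow{\xi}X[1]\to X''[1]$ gives an exact triangle
$$E(\xi)\to E\xrightarrow{\ \eta\ }X'[1]\to E(\xi)[1]$$
in which $\eta$, followed by the inclusion $X'[1]\to X[1]$, equals $\pm\xi\pi$. Thus $\eta=\pm\xi'\pi$, and $E(\xi'\pi)\simeq E(\xi)$. Using (1.4.4), $\mathrm{Hall}(X'',Y)$ and (2.2.1) in turn, we find
$$\begin{aligned}u_Xu_Y&=\langle X'',X'\rangle\,u_{X'}u_{X''}u_Y\\&=w(X'',Y)\mathop{\mathrm{Av}}_{\xi''}\ \langle X'',X'\rangle\,u_{X'}u_{E(\xi'')}\\&=w(X'',Y)\,w(X',Y)\mathop{\mathrm{Av}}_{\xi''}\mathop{\mathrm{Av}}_{\xi'}u_{E(\xi)}.\end{aligned}$$
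This is $\mathrm{Hall}(X,Y)$.

(b) The argument is dual. Put $Y=Y'\oplus Y''$ and $\xi=(\xi',\xi'')$. Fix $\xi'$, with its triangle $X\xrightarrow{\iota}E\to Y'\to X[1]$. The map $\iota_*:\mathrm{Ext}^i(Y'',X)\to\mathrm{Ext}^i(Y'',E)$ is surjective for $i=1$ and bijective for $i\geq2$. Hence $w(E,Y'')=\langle Y'',Y'\rangle^{-1}w(X,Y'')$. The octahedral axiom for $Y'\to Y\xrightarrow{\xi}X[1]$ gives $E(\iota[1]\xi'')\simeq E(\xi)$. Therefore
$$u_Xu_Y=w(X,Y')\mathop{\mathrm{Av}}_{\xi'}\ \langle Y'',Y'\rangle\,u_{E(\xi')}u_{Y''}=w(X,Y')\,w(X,Y'')\mathop{\mathrm{Av}}_{\xi'}\mathop{\mathrm{Av}}_{\xi''}u_{E(\xi)},$$
which is $\mathrm{Hall}(X,Y)$. ∎

**(2.3) Corollary.** *$L(\mathcal A)$ is presented by the generators $u_X$, for $X$ an isomorphism class in $D^b(\mathcal A)$, and $K_\alpha$, subject to all the relations $\mathrm{Hall}(X,Y)$ together with*
$$u_0=K_0=1,\qquad K_\alpha K_\beta=K_{\alpha+\beta},\qquad u_XK_\alpha=(X|\alpha)K_\alpha u_X.$$

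*Proof:* Let $U$ be the algebra with this presentation. Proposition 2.1 gives a homomorphism $U\to L(\mathcal A)$. In the other direction, define $\Lambda\to U$ by
$$K_\alpha\mapsto K_\alpha,\qquad Z_A^{(m)}\mapsto a_A^{-1}\langle x,x\rangle^{-m}\,u_{A[-m]}K_{mx},\qquad x=(-1)^m\bar A.$$
This map sends $u_X$ to $u_X$ when $X$ is a stalk. It does so for all $X$, because (1.4.4) holds in both algebras. By (1.5) it therefore factors through $L(\mathcal A)$. The two homomorphisms are mutually inverse on generators. ∎

**(2.4) Proof of Theorem 1.3.** The presentation (2.3) involves only the triangulated structure of $D^b(\mathcal A)$. Hence
$$F_*(u_X)=u_{F(X)},\qquad F_*(K_\alpha)=K_{F_{\mathcal K}(\alpha)}\tag{2.4.1}$$
defines an isomorphism $L(\mathcal A)\to L(\mathcal B)$. It remains to compute its value on $Z_A^{(p)}$.

Since $F_{\mathcal K}$ preserves the Euler form, $F_*$ commutes with $\tau$. The automorphism $\Sigma$ negates degrees and inverts the $K_\alpha$, so it also commutes with $\tau$. By (1.4.2) we then have $\tau\Sigma(u_X)=u_{X[-1]}$. Thus $F_*$ commutes with $\tau\Sigma$, and hence with $\Sigma$. So it is enough to take $p=0$. As $Z_A^{(0)}=u_A/a_A$, we must show that
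$$u_X=a_A\,Z(X)\quad\text{for } X=F(A).\tag{2.4.2}$$

Put $B^i=H^i(X)$ and $c=\prod_i[B^i,B^{i-1}]$. Let $i<j$. The group $\mathrm{Ext}^k(X_j,X_i)$ vanishes for $k>0$ by (1.1.2). It vanishes for $k<0$ as well, being a summand of $\mathrm{Ext}^k(X,X)=\mathrm{Ext}^k(A,A)$. In particular $\mathrm{Hom}(B^j,B^{j-1})=\mathrm{Ext}^{-1}(X_j,X_{j-1})=0$. By (1.1.1),
$$\langle X_j,X_i\rangle=|\mathrm{Hom}(X_j,X_i)|^{1/2}=\begin{cases}[B^j,B^{j-1}],& i=j-1,\\ 1,& i<j-1.\end{cases}$$
Endomorphisms of $X=\bigoplus X_i$ are triangular matrices, so $a_A=a_X=c^2\prod_i a_{B^i}$. Comparing (1.4.2) with (1.2.6), we obtain
$$u_X=c\,\prod_i a_{B^i}\cdot\overrightarrow{\prod_i}\,\tau^i(Z_{B^i}^{(i)})=c^2\prod_i a_{B^i}\cdot Z(X)=a_A\,Z(X).$$
This proves (2.4.2) and Theorem 1.3. ∎

## §3. Complements and discussion

**(3.1) Functoriality.** Formula (2.4.1) shows that $(GF)_*=G_*F_*$ and that isomorphic functors induce the same map. So the group of autoequivalences of $D^b(\mathcal A)$ acts on $L(\mathcal A)$. For example, the shift $[-1]$ acts by $\tau\Sigma$. If $F$ is only a fully faithful exact functor, the same proof gives a homomorphism with the formulas of Theorem 1.3.

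**(3.2) Comparison with associativity.** Lemma 2.1.1 is a degenerate case of the comparison between two ways of forming an iterated extension of three objects. Counting fibres of maps between Ext groups is familiar from the general case [KS] [XX2] [CDX].

In general there are two connecting morphisms, and their composition obstructs the existence of an iterated extension. When it vanishes, one has to match two different affine spaces of lifts, preserving cones and keeping track of multiplicities. In [CDX, §2.2] this is done with Neeman's good morphisms of triangles. In Lemma 2.1.1, condition (1.1.2) forces one connecting morphism to be zero. There is then no obstruction, the extensions are parametrized by a direct product of two groups, and the weight is constant. Proposition 2.1 shows that for hereditary categories this case suffices.

Splitting an object into summands in order to reduce a relation is also an older idea. It appears in [K, Lemma 2.5.5] and, for Drinfeld doubles, in [C] and [BP, §3]. There the summands depend on the equivalence $F$, and the reduced relations are checked according to their relative position. In (2.1) there is only one Abelian category, and $F$ plays no role.

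**(3.3) The normal form.** The elements $u_XK_\alpha$ span $L(\mathcal A)$ by (2.3). Their linear independence [K, Proposition 3.3.2] is a separate statement, equivalent to the associativity of the product (1.4.3) on the vector space with basis $\{u_X\}$. It is not part of Theorem 1.3, and we have neither used nor reproved it.
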